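\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathscr E}
\newcommand{\rk}{\mathrm k}
\newcommand{\ra}{\mathrm a}
\newcommand{\rn}{\mathrm n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bW}{\mathbf W}

\begin{document}
\title{The Discrepancy of Angles in Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the angles in a hyperbolic lattice equidistribute with error exponent $2/3$, unless a small eigenvalue forces a larger one. For almost every centre we find the exact exponent, which is $1/2$ when there are no small eigenvalues. We also prove that $2/3$ is the exact exponent for sectors whose outer boundary is H\"older continuous of order $1/2$.
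\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a cofinite discrete subgroup of $G=\mathrm{PSL}_2(\R)$, let $\mu$ be the hyperbolic area on the upper half-plane $\Hy$, and put $V=\mu(\G\backslash\Hy)$. Given $z_0,z_1\in\Hy$ we use geodesic polar coordinates $(r,\theta)$ about $z_0$, with the angle $\theta\in\R/\Z$ measured in full turns from the upward vertical. Write $(r_\g,\theta_\g)$ for the coordinates of $\g z_1$, and
\[
N(R)=\#\{\g\in\G: r_\g\le R\}.
\]
Let $u_j$ be real orthonormal eigenfunctions for the discrete spectrum of $\G\backslash\Hy$, with eigenvalues $\lambda_j=s_j(1-s_j)$, where $\lambda_0=0$ and $\Re s_j\ge1/2$. For a bounded Borel set $\Omega$ put
\[
E(\Omega)=\#\{\g:\g z_1\in\Omega\}-\int_\Omega m\,d\mu,\qquad m(z)=\sum_{\lambda_j<1/4}u_j(z_1)u_j(z).
\]
If there are no small eigenvalues, that is none in $(0,1/4)$, then $m=1/V$. Selberg proved that $E(\Omega)\ll e^{2R/3}$ for the disc $\Omega=\{r\le R\}$; see \cite{Good,Iw}. The conjectured exponent is $1/2+\varepsilon$. In support of it there are lower bounds \cite{PR}, mean square estimates \cite{Cham,Cher}, and a recent proof for almost every centre by Chatzakos and Dimakis \cite{CD} (see also \cite{Vo}). At prescribed points we know of no improvement in the literature beyond a logarithmic saving for Heegner points \cite{CCLR}.

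For an interval $I\subset\R/\Z$ let $N^I(R)$ count the $\g$ with $r_\g\le R$ and $\theta_\g\in I$, and put
\[
E^I(R)=E(\{r\le R,\ \theta\in I\}),\qquad D(R)=\sup_I\big|N^I(R)-|I|N(R)\big|.
\]
The angles equidistribute \cite{Good,Ni}, so $D(R)=o(e^R)$. Risager and Truelsen \cite[Theorem 1]{RT} proved $D(R)\ll e^{(\alpha+\varepsilon)R}$ for some $\alpha<1$, with $\alpha=11/12$ in the absence of small eigenvalues. Boca \cite{Boca} had obtained the exponent $7/8$ in a closely related problem for principal congruence groups, and Gorodnik and Nevo \cite{GN} matched it for sectors and all groups without small eigenvalues. This is the best exponent that we have found in the literature. Good \cite{Good} reaches $2/3$ for each fixed Weyl sum of the angles, but without the uniformity in the frequency that is needed for intervals. Related estimates for groups of infinite covolume and for circular arcs are in \cite{BKS,CR}.

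Let $\sigma=\sigma(z_1)$ be the largest $s_j\in(1/2,1)$ with $u_j(z_1)\ne0$, and let $\sigma=1/2$ if there is none. Our first result is the following.

\begin{theorem}\label{T1}
Let $K\subset\Hy$ be compact. Uniformly for $z_0,z_1\in K$, $R\ge1$ and all intervals $I$,
\[
E^I(R)\ll(|I|e^R)^{2/3}+\begin{cases}R&\text{if $\G$ is cocompact},\\ R^2e^{R/2}&\text{otherwise}.\end{cases}
\]
Moreover $D(R)\ll e^{\alpha R}$ with $\alpha=\max(2/3,\sigma)$, so that for large $R$
\[
\frac{N^I(R)}{N(R)}=|I|+O(e^{(\alpha-1)R}).
\]
\end{theorem}

Thus $\alpha=2/3$ whenever $\lambda_1\ge2/9$. This covers all congruence subgroups of the modular group, for which $\sigma\le39/64$ by \cite[Appendix 2]{Kim}. The term $R$ cannot be omitted, since a ray along the axis of a hyperbolic element may carry $\gg R$ lattice points. If $\G$ has a cusp, then $e^{R/2}$ cannot in general be replaced by a smaller order; see Section \ref{S4}.

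Boca's problem, in the general form of \cite[Theorem 3]{RT}, is to measure angles at one point and distances from another. It inherits the same error term.

\begin{corollary}
Let $z_0,z_1,w\in\Hy$. Let $I'$ be the set of directions at $w$ that point to the same arc at infinity as the directions $I$ at $z_0$. Among the $\g$ with $d(w,\g z_1)\le R$, the proportion with $\theta_\g\in I$ is $|I'|+O(e^{(\alpha-1)R})$.
\end{corollary}

We next identify the correct exponent. Put $\sE(R)=\sup_I|E^I(R)|$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] For all $z_0,z_1$ and $R\ge1$ we have $\int_R^{R+1}\sE(\tau)^2d\tau\ll R^4e^R$. Hence $\sE(R)\le R^3e^{R/2}$ outside a set of $R$ of finite measure.
\item[(ii)] For every $z_1$ and almost every $z_0$ we have $\sE(R)\ll R^3e^{R/2}$ for all $R\geq1$.
\item[(iii)] For all $z_0,z_1$ we have $\limsup_{R\to\infty}e^{-\sigma R}D(R)>0$.
\end{enumerate}
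Consequently $\limsup_{R\to\infty}R^{-1}\log D(R)=\sigma$ for every $z_1$ and almost every $z_0$. If $\sigma\ge2/3$ this holds for every $z_0$.
\end{theorem}

In \cite[Lemma 3]{RT} the outer boundary of the sector is allowed to be a $C^1$ graph, at the price of an unspecified exponent. We can treat much rougher boundaries, and for these the exponent that we obtain is exact.

\begin{theorem}\label{T3}
Let $0<\beta<1$, let $f:\R/\Z\to\R$ be H\"older continuous of order $\beta$, and put $\Omega^I_f(R)=\{r\le R+f(\theta),\ \theta\in I\}$. Uniformly for $z_0,z_1\in K$, $R\geq1$, all intervals $I$, and $f$ of bounded H\"older norm,
\[
E(\Omega_f^I(R))\ll\begin{cases}e^{2R/3}&\text{if }\beta>1/2,\\ R^{1/3}e^{2R/3}&\text{if }\beta=1/2,\\ e^{R/(1+\beta)}&\text{if }\beta<1/2.\end{cases}
\]
Conversely, for all $\G,z_0,z_1$ and $\beta$ there is an $f$, H\"older continuous of order $\beta$, with
\[
\limsup_{R\to\infty}e^{-R/(1+\beta)}\big|E(\Omega_f^{\R/\Z}(R))\big|>0.
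\]
\end{theorem}

One would like to have $D(R)\ll e^{(\sigma+\varepsilon)R}$ at every centre. We do not prove this. The last theorem shows that when $\sigma=1/2$ it would imply the conjecture for discs, and that no exponent below $2/3$ can be reached in Theorem \ref{T1} without improving on Selberg.

\begin{theorem}\label{T4}
Fix $z_1$ and $0\le\alpha<1$. If $D(R)\ll e^{\alpha R}$ uniformly for all centres in a neighbourhood of $z_0$, then at $z_0$ we have $N(R)=\pi e^R/V+O(Re^{\alpha R})$.
\end{theorem}

Everything except Theorem \ref{T4} rests on Lemma \ref{key}. It says that for every pair $z_0,z_1$ the smoothed counts in the small boxes of an annulus have square-root cancellation on average over the boxes. We deduce it from a variance bound on $\G\backslash G$, using that the count in a box is stable under a long, thin subset of $G$. Passing from $L^2$ bounds to pointwise ones by stability is the method of \cite{GN}, and the use of distorted neighbourhoods is in the spirit of Bernstein and Reznikov \cite{BR}. The deduction of Theorem \ref{T2}(ii) follows the dyadic method of Schmidt \cite{Sch} and the maximal estimates of \cite{CD}, where the full disc is treated with a smaller power of $R$. The example in Theorem \ref{T3} is an analogue of Jarn\'{\i}k's convex curves \cite{Ja}.

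\section{Lattice points in small boxes}

Throughout, $A\ge4$ is fixed, $R$ is large, $X=e^R$, and $\cA=\{|r-R|\le A\}$. The points $z_0,z_1$ lie in $K$, and implied constants may depend on $\G$, $K$ and $A$. We write $e(x)=e^{2\pi ix}$. Note that $d\mu=2\pi\sinh r\,dr\,d\theta$.

Test functions $\Phi$ on $\Hy$ are written in polar coordinates about $i$. For $g\in G$ let
\[
E_\Phi(g)=\sum_{\g\in\G}\Phi(g^{-1}\g z_1)-\int_\Hy\Phi(g^{-1}z)m(z)\,d\mu(z).
\]
This is a function on $\G\backslash G$, and $E_\Phi(g)=E_{\Phi\circ b}(gb)$ for $b\in G$. Let $g_0$ be the upper triangular element with $g_0i=z_0$. It identifies the polar coordinates about $i$ with those about $z_0$, and we write $E(\Phi)=E_\Phi(g_0)$. The Haar measure $dg$ is normalized to project to $\mu$.

We need the Poisson kernel and the Fourier coefficients of its powers,
\[
P_r(\theta)=\frac1{e^{-r}+2\sinh r\sin^2\pi\theta},\qquad p_n(r)=\int_0^1P_r(\theta)^se(-n\theta)\,d\theta\qquad(\Re s>0).
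\]
If $\Delta u+s(1-s)u=0$ on $\Hy$, then the Fourier coefficient $\hat u(r,n)$ of $u(r,\cdot)$ is a constant multiple of $p_n(r)$. In terms of Legendre functions, $p_n(r)=(s)_{|n|}\mathsf P_{s-1}^{-|n|}(\cosh r)$. For $s=1/2+it$ with $t>0$, their expansion at infinity \cite[Ch.~III]{Er} gives, for each $n$,
\begin{equation}\label{asym}
p_n(r)=e^{-r/2}\big(c_+e^{itr}+c_-e^{-itr}+o(1)\big),\qquad|c_\pm|^2=(\pi t\tanh\pi t)^{-1},
\end{equation}
as $r\to\infty$, and this expansion may be differentiated. We claim that
\begin{equation}\label{pn}
|p_n(r)|^2\ll(t\sinh r)^{-1}\qquad\text{if }t\ge1\text{ and }|n|\le\tfrac12t\sinh r.
\end{equation}
Indeed $v=p_n\sqrt{\sinh r}$ satisfies $v''+qv=0$ with $q=t^2-(n^2-\frac14)/\sinh^2r$. If $n\ne0$, then $|v'|^2+q|v|^2$ has derivative $q'|v|^2\ge0$, and its limit is $O(t)$ by \eqref{asym}. Also $q\ge\frac34t^2$ in the stated range. If $n=0$, then $|v|^2+|v'|^2/q$ is increasing, with limit $O(1/t)$. This proves \eqref{pn}.

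Let $S,Y\ge10$. An \emph{$(S,Y)$-box} is a set $\{|r-r_0|\le1/S,\ |\theta-\theta_0|\le1/Y\}$. A smooth function $\Phi$ is of \emph{type $(S,Y)$} if $|\partial_r^a\partial_\theta^b\Phi|\le S^aY^b$ for $a+b\le6$. Define
\[
M_{S,Y}(g;r_0,\theta_0)=\sup_\Phi|E_\Phi(g)|,\qquad\Lambda=1+S^{-1/2}\log(2+X/Y),
\]
where $\Phi$ runs over the functions of type $(S,Y)$ supported in the box with centre $(r_0,\theta_0)$. When $g=g_0$ we omit $g$.

\begin{lemma}\label{var}
If $S\ge10$, $10\le Y\le X$ and $(r_0,\theta_0)\in\cA$, then
\[
\int_{\G\backslash G}M_{S,Y}(g;r_0,\theta_0)^2\,dg\ll\Lambda^2\frac X{SY}.
\]
\end{lemma}

\begin{proof}
We first bound $\|E_\Phi\|_2^2$ for a single smooth $\Phi$, supported in the box of twice the size, with $\partial_r^a\partial_\theta^b\Phi\ll S^aY^b$ for $a+b\le3$. The function
\[
\kappa(z,w)=\int_G\Phi(g^{-1}z)\overline{\Phi(g^{-1}w)}\,dg
\]
is a smooth, compactly supported point-pair invariant. Its Selberg transform is $h(t)=\iint\Phi(z)\overline{\Phi(w)}\varphi_t(z,w)\,d\mu(z)\,d\mu(w)$, where $\varphi_t$ is the spherical function. By the addition formula for $\varphi_t$ \cite[Ch.~IV, Lemma 4.4]{He}, for real $t$
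\[
h(t)=\int_0^1\Big|\int_\Hy\Phi(r,\theta)P_r(\theta-b)^{1/2+it}\,d\mu\Big|^2db.
\]
Unfolding shows that $\|E_\Phi\|_2^2$ is the integral of $\sum_\g\kappa(z,\g w)$ against the measure $\delta_{z_1}-m\,d\mu$ on $\G\backslash\Hy$ in each variable. This measure annihilates the $u_j$ with $\lambda_j<1/4$. The pre-trace formula \cite[Theorem 7.4]{Iw} therefore gives
\[
\|E_\Phi\|_2^2=\int_{[0,\infty)}h(t)\,d\nu(t).
\]
Here $\nu$ has mass $u_j(z_1)^2$ at each $t_j\ge0$ with $\lambda_j=1/4+t_j^2$, together with the density $(2\pi)^{-1}\sum_{\mathfrak a}|E_{\mathfrak a}(z_1,1/2+it)|^2$ from the Eisenstein series. By the local Weyl law \cite[Proposition 7.2]{Iw}, $\nu([0,T])\ll T^2$ for $T\ge1$.

Put $\phi=\Phi(r,\cdot)$. Then $\|\phi\|_1\ll1/Y$, $\|\phi\|_2^2\ll1/Y$ and $\hat\phi(n)\ll1/|n|$. By Minkowski's inequality
\[
h(t)\ll(X/S)^2\sup_r\|\phi*P_r^{1/2+it}\|_2^2.
\]
We have $P_r(\theta)\asymp X/(1+X^2\theta^2)$ for $|\theta|\le1/2$. So $P_r^{1/2}$ has $L^1$ norm $\ll X^{-1/2}\log(2+X/Y)$ on $|\theta|\le1/Y$, and $L^2$ norm $\ll(Y/X)^{1/2}$ on the complement. Young's inequality gives, for all real $t$,
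\begin{equation}\label{low}
h(t)\ll\frac X{S^2Y}\log^2(2+X/Y).
\end{equation}
For $t\ge1$ we use Parseval's identity, \eqref{pn}, and $\sum_n|p_n(r)|^2=\int_0^1P_r=1$:
\[
\|\phi*P_r^{1/2+it}\|_2^2\ll(tX)^{-1}\|\phi\|_2^2+(tX)^{-2}\ll(tXY)^{-1}.
\]
Only the bounds for $\Phi$ and $\partial_\theta\Phi$ were used here. Since $Y\le X$, they also hold for $S^{-2}\Delta\Phi$, and replacing $\Phi$ by $\Delta\Phi$ multiplies $h$ by $(1/4+t^2)^2$. Hence
\begin{equation}\label{high}
h(t)\ll\frac X{S^2Yt}\min\big(1,(S/t)^4\big)\qquad(t\ge1).
\end{equation}
Integrating \eqref{low} over $[0,1]$ and \eqref{high} over $[1,\infty)$ gives $\|E_\Phi\|_2^2\ll\Lambda^2X/(SY)$.

To pass to the supremum, put $\xi=S(r-r_0)$ and $\zeta=Y(\theta-\theta_0)$. Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and for $k\in\Z^2$ let $\Phi_k=\chi(\xi)\chi(\zeta)e((k_1\xi+k_2\zeta)/4)$. Every $\Phi$ in the definition of $M_{S,Y}$ has a Fourier expansion $\sum b_k\Phi_k$ with $b_k\ll(1+|k|)^{-6}$. Thus $M_{S,Y}\ll\sum_k(1+|k|)^{-6}|E_{\Phi_k}|$. The bound just proved applies to $(1+|k|)^{-3}\Phi_k$, and $\sum_k(1+|k|)^{-3}$ converges.
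\end{proof}

Let $\rk(\theta)$ be the rotation about $i$ that adds $\theta$ to the angle, and let $\ra(\tau)z=e^\tau z$ and $\rn(x)z=z+x$. In the coordinates $\rk(\theta)\ra(\tau)\rn(x)$ the Haar measure is a constant times $e^\tau d\theta\,d\tau\,dx$.

\begin{lemma}\label{stab}
There are constants $C\ge1$ and $S_0\ge10C$, depending only on $A$, with the following property. Let $S_0\le S\le Y\le X$ and put $M^*(g)=M_{S/C,Y/C}(g;R,0)$. Then for $(r_0,\theta_0)\in\cA$ and $|x|\le Y/S$,
\[
M_{S,Y}(r_0,\theta_0)\ll M^*\big(g_0\rk(\theta_0)\ra(r_0-R)\rn(x)\big).
\]
\end{lemma}

\begin{proof}
Let $b=\rk(\theta_0)\ra(r_0-R)\rn(x)$. Since $E_\Phi(g_0)=E_{\Phi\circ b}(g_0b)$, we must follow the box under $b^{-1}$. The rotation moves its centre to $(r_0,0)$. In polar coordinates the flows $\ra$ and $\rn$ are generated, the second up to sign, by
\[
\cos2\pi\theta\,\partial_r-\frac{\coth r\sin2\pi\theta}{2\pi}\,\partial_\theta,\qquad
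\sin2\pi\theta\,\partial_r+\frac{\coth r\cos2\pi\theta-1}{2\pi}\,\partial_\theta.
\]
Along $\ra(\tau)$, for $\tau$ between $0$ and $R-r_0$, the variables $\xi=S(r-r_0-\tau)$ and $\zeta=Y\theta$ satisfy
\[
\dot\xi=S(\cos2\pi\theta-1),\qquad\dot\zeta=-\frac Y{2\pi}\coth r\sin2\pi\theta.
\]
Here $\dot\zeta\ll|\zeta|$ and $\dot\xi\ll\zeta^2$. Along $\rn(\pm\tau Y/S)$, for $0\le\tau\le1$, the variables $\xi=S(r-R)$ and $\zeta=Y\theta$ satisfy, up to a common sign,
\[
\dot\xi=Y\sin2\pi\theta,\qquad\dot\zeta=\frac{Y^2}{2\pi S}(\coth r\cos2\pi\theta-1).
\]
Here $\dot\xi\ll|\zeta|$ and $\dot\zeta\ll(1+\zeta^2)/S$, because $\coth r-1\ll X^{-2}\le Y^{-2}$.

So if $S_0$ is large, the trajectories that start in $[-1,1]^2$ stay in a fixed square $[-C,C]^2$. On a neighbourhood of that square, every derivative in $(\xi,\zeta)$ of the four right-hand sides is bounded independently of $S,Y,R$. The same is then true of the flow maps and their inverses. Hence $\Phi\circ b$ is a bounded multiple of a function of type $(S/C,Y/C)$ supported in the $(S/C,Y/C)$-box with centre $(R,0)$.
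\end{proof}

We take $S_0$ to be a power of $2$. For $\Sigma\subset\cA$ put
\[
\tilde\Sigma=\{g_0\rk(\theta)\ra(r-R)\rn(x):(r,\theta)\in\Sigma,\ |x|\le Y/S\},\qquad\omega_\Sigma(g)=\#\{\g:\g g\in\tilde\Sigma\}.
\]
Averaging Lemma \ref{stab} over $x$ and folding, we get for $p=1,2$
\begin{equation}\label{fold}
\iint_\Sigma M_{S,Y}(r,\theta)^p\,dr\,d\theta\ll\frac SY\int_{\G\backslash G}\omega_\Sigma(g)M^*(g)^p\,dg.
\end{equation}

\begin{lemma}\label{key}
For $S_0\le S\le Y\le X$ we have
\begin{equation}\label{keya}
\iint_\cA M_{S,Y}(r,\theta)^2\,dr\,d\theta\ll\Lambda^2\frac X{SY}.
\end{equation}
If $\G$ is cocompact, the integral over any part $|\theta-\theta_0|\le1/Y$ of $\cA$ is $\ll\Lambda^2X/Y^2$.
\end{lemma}

\begin{proof}
The set $\tilde\cA$ is covered by $O(Y/S)$ sets $\cC\rn(j)$, $j\in\Z$, with $\cC\subset G$ a fixed compact set. Each of them contains at most $\#(\G\cap\cC\cC^{-1})$ points of any orbit $\G g$. So $\omega_\cA\ll Y/S$, and \eqref{keya} follows from \eqref{fold} and Lemma \ref{var}.

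If $|\theta|\le1/Y$, $|\tau|\le A$ and $|x|\le Y$, the matrix $\ra(-\log Y)\rk(\theta)\ra(\tau)\rn(x)\ra(\log Y)$ has bounded entries. So for the part $\Sigma$ in question, $\tilde\Sigma\subset y\cC y'$ with $y,y'\in G$ and $\cC$ a fixed compact set. Hence $\omega_\Sigma\le\#(\G\cap y\cC\cC^{-1}y^{-1})$, which is bounded uniformly in $y$ when $\G$ is cocompact.
\end{proof}

Finally, fix a smooth $\eta\ge0$ supported in $[-1,1]$ with integral $1$, and put $\eta_S(x)=S\eta(Sx)$. Let $\Psi$ be of type $(S,Y)$, and let $\Sigma$ contain every $(S,Y)$-box centred in the support of $\Psi$. Write $\Psi$ as the integral over $(r_0,\theta_0)\in\Sigma$ of $\Psi(r,\theta)\eta_S(r-r_0)\eta_Y(\theta-\theta_0)$. This gives
\begin{equation}\label{part}
E(\Psi)\ll SY\iint_\Sigma M_{S,Y}(r,\theta)\,dr\,d\theta.
\end{equation}

\section{Proof of Theorem \ref{T1}}

Put $c_\G=0$ if $\G$ is cocompact and $c_\G=1$ otherwise. We begin with the main term.

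\begin{lemma}\label{small}
Let $u=u_j$ and $s=s_j>1/2$. For $R\ge1$ and every interval $I$,
\begin{gather}
\int_I\sup_{|r-R|\le A}|u(r,\theta)|\,d\theta\ll|I|+c_\G X^{-1/2},\label{sa}\\
\int_0^1|u(R,\theta)|^2d\theta\ll1,\label{sb}\\
\int_Iu(R,\theta)\,d\theta\ll X^{s-1}.\label{sc}
\end{gather}
\end{lemma}

\begin{proof}
If $\G$ is cocompact, $u$ is bounded and \eqref{sa} is clear. Otherwise choose a $\G$-invariant family of disjoint horoballs that avoid $K$ and whose complement is compact modulo $\G$. Let $\log y(z)$ be the distance from $z$ to that complement. The Fourier expansions at the cusps give $u\ll y^{1-s}$, so the supremum in \eqref{sa} is $\ll y(R,\theta)^{1-s}$.

On a horoball based in the direction $b$ we have $y=y_0P_r(\theta-b)$ with $y_0\le1$. If the circle $r=R$ meets it, it does so in an arc $|\theta-b|<\delta$ with $P_R(\delta)=1/y_0\ge1$. Hence $\delta\ll X^{-1/2}$. On this arc $y=P_R(\theta-b)/P_R(\delta)\le\delta^2/(\theta-b)^2$. Since $2(1-s)<1$, the integral of $y^{1-s}$ over the arc is $O(\delta)$. The arcs are disjoint, and those that meet $I$ have total length at most $|I|+O(X^{-1/2})$. This proves \eqref{sa}.

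By the mean value property, $|u(z)|^2$ is bounded by a constant times the integral of $|u|^2$ over the unit disc about $z$. The disc $r\le R+1$ covers each point of $\G\backslash\Hy$ at most $O(X)$ times. Together these give \eqref{sb}.

Since $2s>1$, all but an arbitrarily small proportion of the mass of $P_r^s$ lies in a range $|\theta|\ll e^{-r}$. Hence $p_n(r)\asymp e^{(s-1)r}$ for $e^r\ge C_1(1+|n|)$, with a suitable constant $C_1$. Comparing the radii $R$ and $\log(2C_1T)$ and using \eqref{sb}, we get
\[
\sum_{|n|\le T}|\hat u(R,n)|^2\ll(X/T)^{2s-2}\qquad(T\ge1).
\]
For $2C_1T>X$ this is immediate from \eqref{sb}. The Fourier coefficients of $1_I$ are $O(1/(1+|n|))$. So the integral in \eqref{sc} is $\ll\sum_TT^{-1/2}(X/T)^{s-1}\ll X^{s-1}$, where $T$ runs over powers of $2$.
\end{proof}

By \eqref{sc} the integral of $u_j$ over a sector of radius $R$ is $O(e^{s_jR})$. Therefore
\begin{equation}\label{DE}
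D(R)\le2\sE(R)+O(e^{\sigma R}),
\end{equation}
and it remains to estimate $E^I(R)$.

Consider $\Omega=\{r\in J,\ \theta\in I\}$ with $J=(R-1,R]$. Choose powers of $2$ with $S_0\le S_1\le X$ and $S_0\le Y_0\le Y_1\le X$, such that $|I|\ll1/Y_0$. Enlarge or shrink $J$ by $1/S_1$ at both ends to get $J^\pm$, and $I$ by $1/Y_1$ to get $I^\pm$. The functions
\[
\Psi^\pm(r,\theta)=(1_{J^\pm}*\eta_{S_1})(r)\,(1_{I^\pm}*\eta_{Y_1})(\theta)
\]
satisfy $\Psi^-\le1_\Omega\le\Psi^+$. Bounding $\int(\Psi^+-\Psi^-)|m|\,d\mu$ by \eqref{sa}, we find
\begin{equation}\label{sand}
E(\Omega)\ll\sum_\pm|E(\Psi^\pm)|+\frac{|I|X}{S_1}+\frac X{Y_1}+c_\G X^{1/2}.
\end{equation}

Now write $\eta_{S_1}=\eta_{S_0}+\sum_{S_0<S\le S_1}(\eta_S-\eta_{S/2})$, summed over powers of $2$. Do the same for $\eta_{Y_1}$, starting from $Y_0$. This decomposes $\Psi^\pm$ into pieces $\Psi_{S,Y}$ with $S_0\le S\le S_1$ and $Y_0\le Y\le Y_1$. The function $1_{J^\pm}*(\eta_S-\eta_{S/2})$ vanishes at distance more than $2/S$ from the ends of $J^\pm$, and similarly for $I^\pm$. So each $\Psi_{S,Y}$ is a bounded multiple of a function of type $(S,Y)$. It is supported in a bounded number of $(S,Y)$-boxes, all within $O(1/S)$ of the circles $r=R$ and $r=R-1$.

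Put $Z=\max(S,Y)$. A function of type $(S,Y)$ is also of type $(S,Z)$. By \eqref{part} and Cauchy--Schwarz,
\begin{equation}\label{piece}
E(\Psi_{S,Y})\ll Z\Big(\frac SY\iint_\Sigma M_{S,Z}^2\,dr\,d\theta\Big)^{1/2},
\end{equation}
where $\Sigma\subset\cA$ is again a union of a bounded number of such boxes. By \eqref{keya} this is $\ll\Lambda(XZ/Y)^{1/2}$. If $\G$ is cocompact and $Y\ge S$, the second part of Lemma \ref{key} gives $\Lambda(XS/Y)^{1/2}$ instead. In all cases
\begin{equation}\label{piece2}
E(\Psi_{S,Y})\ll\Lambda\big((XS/Y)^{1/2}+c_\G X^{1/2}\big).
\end{equation}

Let $L=|I|X$. If $L$ is large, take $Y_0\asymp1/|I|$, $S_1\asymp L^{1/3}$ and $Y_1=S_1Y_0$. Then $\sum_{S,Y}\Lambda\ll R^2$, and
\begin{align*}
\sum_{S,Y}\Lambda(XS/Y)^{1/2}&=\sum_{S,Y}(X/Y)^{1/2}\big(S^{1/2}+\log(2+X/Y)\big)\\
&\ll L^{1/2}(S_1^{1/2}+\log^2L)\ll L^{2/3}.
\end{align*}
With \eqref{sand} this gives
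\[
E(\Omega)\ll L^{2/3}+1+c_\G R^2X^{1/2}.
\]
The same holds if $L$ is bounded, by \eqref{sa} and because $\Omega$ then has bounded diameter. Summing over the radii $R,R-1,\dots$ proves Theorem \ref{T1}.\qed

\medskip
To deduce the Corollary, compare the infinite sector with vertex $z_0$ and directions $I$ to the one with vertex $w$ and directions $I'$. They differ only within the two triangles with vertices $z_0$, $w$ and an end of their common arc at infinity. Each triangle lies within distance $d(z_0,w)$ of a ray from $w$. It therefore contains $O(R)$ of the points $\g z_1$ with $d(w,\g z_1)\le R$. Now apply Theorem \ref{T1} with centre $w$.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

For $\tau\in[R,R+1]$ let $\sE_1(\tau)=\sup_I|E(\{\tau-1<r\le\tau,\ \theta\in I\})|$. We use the decomposition of the previous section with $J=(\tau-1,\tau]$, $Y_0=S_0$ and $S_1=Y_1\asymp X^{1/2}$. The last three terms of \eqref{sand} are then $O(X^{1/2})$.

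For (i), enlarge $\Sigma$ in \eqref{piece} to the set of all points of $\cA$ within $O(1/S)$ of the circles $r=\tau$ and $r=\tau-1$. The bound is then independent of $I$. A given point belongs to $\Sigma$ for a set of $\tau$ of measure $O(1/S)$. So by \eqref{keya} the right side of \eqref{piece} has $L^2(d\tau)$ norm
\[
\ll Z\Big(\frac SY\cdot\frac1S\cdot\frac{\Lambda^2X}{SZ}\Big)^{1/2}\le\Lambda X^{1/2}.
\]
Summing over $S$ and $Y$ shows that $\sE_1$ has norm $\ll R^2X^{1/2}$ in $L^2[R,R+1]$. Summing over annuli gives the same for $\sE$. By Chebyshev's inequality, the set where $\sE(\tau)>\tau^3e^{\tau/2}$ meets $[R,R+1]$ in measure $O(R^{-2})$.

For (ii), apply \eqref{part} with the parameters $(S,Y)$ themselves:
\[
|E(\Psi_{S,Y})|^2\ll SY\iint_\cA M_{S,Y}(g_0;r,\theta)^2\,dr\,d\theta.
\]
The right side is independent of $\tau$ and $I$, and it is unchanged when $g_0$ is multiplied on the right by a rotation. By Lemma \ref{var} its integral over $z_0\in K$ is $\ll\Lambda^2X$. Summing as before,
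\[
\int_K\sup_{\tau\le R}\sE(\tau)^2\,d\mu(z_0)\ll R^4e^R.
\]
Now (ii) follows from Chebyshev's inequality and the Borel--Cantelli lemma along integers $R$.

We turn to (iii). For $n\ne0$ let $W_n(R)=\sum_{r_\g\le R}e(-n\theta_\g)$. Integration by parts in $\theta$ gives
\begin{equation}\label{weyl}
W_n(R)\ll|n|D(R),\qquad W_n(R)-\int_{r\le R}m\,e(-n\theta)\,d\mu\ll|n|\sE(R).
\end{equation}
For an eigenvalue $\lambda>0$ put $U_\lambda=\sum_{\lambda_j=\lambda}u_j(z_1)u_j$. If $U_\lambda\ne0$, it takes the same positive value at all the points $\g z_1$. It is then not a multiple of $p_0(r)$, which tends to $0$. Hence
\begin{equation}\label{nonrad}
\hat U_\lambda(r,n)=b\,p_n(r)\quad\text{for some }n\ne0\text{ and }b\ne0.
\end{equation}

Suppose first that $\sigma>1/2$. Take $\lambda=\sigma(1-\sigma)$ and $n$ as in \eqref{nonrad}. Since $p_n(r)\asymp e^{(\sigma-1)r}$, the term $U_\lambda$ of $m$ contributes $\asymp e^{\sigma R}$ in absolute value to the integral in \eqref{weyl}. The other terms contribute $o(e^{\sigma R})$. By (i), $\sE(R)=o(e^{\sigma R})$ along a sequence $R\to\infty$, and (iii) follows.

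Suppose next that $\sigma=1/2$ and $\G$ has a cusp. Some horoball $\{y_0P_r(\theta-b)>1\}$ contains no point of $\G z_1$. For suitable constants $c,C_2>0$ it contains the set $\{C_2\le r\le R,\ |\theta-b|\le ce^{-R/2}\}$. For this interval $I$ of angles $N^I(R)=O(1)$, whereas $|I|N(R)\gg e^{R/2}$. So $D(R)\gg e^{R/2}$ for all large $R$, and also $|E^I(R)|\gg e^{R/2}$.

Finally let $\sigma=1/2$ and let $\G$ be cocompact. We use a variant of the Poincar\'e series of \cite{RT}. There is an eigenvalue $\lambda=1/4+t^2$, $t>0$, with $U_\lambda\ne0$. Otherwise evaluation of smooth functions at $z_1$ would be continuous in the $L^2$ norm. Take $n$ and $b$ from \eqref{nonrad}. Let $\chi(r)$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$, and put
\[
\Phi_s=\chi(r)e^{-sr}e(-n\theta),\qquad\Psi_s=(\Delta+s(1-s))\Phi_s.
\]
For each $k\ge0$ we have $\Delta^k\Psi_s\ll e^{-(\Re s+2)r}$, locally uniformly in $s$. So for $\Re s>1$ the spectral expansion reads
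\[
F(s):=\sum_\g\Phi_s(r_\g,\theta_\g)=\sum_j\frac{u_j(z_1)}{s(1-s)-\lambda_j}\int_\Hy\Psi_su_j\,d\mu,
\]
and the right side is meromorphic in $\Re s>-1$. At $s_*=1/2+it$, Green's formula and \eqref{asym} give
\[
\int_\Hy\Psi_{s_*}U_\lambda\,d\mu=\lim_{r\to\infty}2\pi b\sinh r\;e^{-s_*r}\big(-s_*p_n(r)-p_n'(r)\big)=-2\pi itbc_+\ne0.
\]
Thus $F$ has a pole at $s_*$. On the other hand $F(s)=-\int W_n(r)(\chi(r)e^{-sr})'\,dr$. If $D(R)=o(e^{R/2})$, then by \eqref{weyl} this integral is holomorphic for $\Re s>1/2$ and $F(s_*+\varepsilon)=o(1/\varepsilon)$ as $\varepsilon\downarrow0$. This contradiction proves (iii).

The last assertions of the theorem follow from \eqref{DE}, (ii), (iii) and Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T3}}

Suppose that $|f|\le A_0$ and $|f(\theta)-f(\theta')|\le A_0|\theta-\theta'|^\beta$, and take $A=A_0+4$. Constants may now depend on $\beta$. For each power of two $S\ge S_0$ let $Y(S)$ be the power of two in $[S^{1/\beta},2S^{1/\beta})$. Put
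\[
B(S)=1\quad(\beta>\tfrac12),\qquad B(S)=\log S\quad(\beta=\tfrac12),\qquad B(S)=S^{1/\beta-2}\quad(\beta<\tfrac12).
\]
We shall use \eqref{fold} with $p=1$. The next lemma says that a H\"older graph has little overlap with its translates under $\G$.

\begin{lemma}\label{overlap}
Let $Y=Y(S)$, and let $\Sigma$ be the set of points of $\cA$ with $|r-R-f(\theta)|\le C_3/S$. Then
\[
\int_{\G\backslash G}\omega_\Sigma^2\,dg\ll_{C_3}\frac Y{S^2}B(S).
\]
\end{lemma}

\begin{proof}
After conjugating $\G$ we may assume that $g_0=1$. Put $H=Y/S\asymp S^{(1-\beta)/\beta}$. The integral equals $\sum_\g\operatorname{vol}(\tilde\Sigma\cap\g^{-1}\tilde\Sigma)$. Only $\g$ of operator norm $\|\g\|\ll H$ contribute.

The first column of $\rk(\theta)\ra(\tau)\rn(x)$ is $\pm e^{\tau/2}\bv_\theta$, where $\bv_\theta$ is a unit vector making an angle $\pi\theta$ with the first axis. Suppose that $g$ and $\g g$ lie in $\tilde\Sigma$, with angular coordinates $\theta$ and $\theta'$. Then $\g\bv_\theta$ is parallel to $\bv_{\theta'}$, so $\theta'$ is a function of $\theta$, and
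\begin{equation}\label{cross}
2\log|\g\bv_\theta|=f(\theta')-f(\theta)+O(1/S).
\end{equation}
Let $\Theta_\g$ be the set of $\theta$ satisfying \eqref{cross}. Then $\operatorname{vol}(\tilde\Sigma\cap\g^{-1}\tilde\Sigma)\ll|\Theta_\g|H/S$.

Let $T=\|\g\|$ be large. We have $|\g\bv_\theta|^2=T^2\sin^2\psi+T^{-2}\cos^2\psi$, where $\psi$ is the angle between $\bv_\theta$ and the most contracted direction. Since \eqref{cross} forces $|\g\bv_\theta|\asymp1$, the set $\Theta_\g$ lies in two intervals on which $|\psi|\asymp1/T$. On each of them the derivative of $\log|\g\bv_\theta|$ has constant sign and size $\asymp T$, while $d\theta'/d\theta=|\g\bv_\theta|^{-2}\asymp1$. If two points of $\Theta_\g$ in the same interval are at distance $\delta$, then \eqref{cross} gives $T\delta\ll\delta^\beta+1/S$. Hence
\[
|\Theta_\g|\ll T^{-1/(1-\beta)}+(TS)^{-1}.
\]
This is trivially true for bounded $T$ as well. There are $O(T^2)$ elements of norm at most $T$. Summing over powers of two $T\ll H$, we obtain
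\[
\sum_{\|\g\|\ll H}|\Theta_\g|\ll\sum_T\big(T^{(1-2\beta)/(1-\beta)}+T/S\big)\ll B(S).\qedhere
\]
\end{proof}

Theorem \ref{T1} covers the part of $\Omega_f^I(R)$ with $r\le R-A_0-1$. For the remaining part choose a power of two $S_1\le X^{1/2}$ with $Y_1=Y(S_1)\le X$. For a large constant $c$ let $F^\pm$ be the indicator function of
\[
R-A_0-1\mp c/S_1<r\le R+f(\theta)\pm c/S_1,
\]
and let $F_S^\pm$ be its convolution in $(r,\theta)$ with $\eta_S(r)\eta_{Y(S)}(\theta)$. The function $f$ varies by $O(1/S)$ on intervals of length $1/Y(S)$. So the functions $\Psi^\pm=F^\pm_{S_1}\cdot(1_{I^\pm}*\eta_{Y_1})$ majorize and minorize the indicator of the remaining part. By \eqref{sa} the resulting error is $O(X/S_1)$.

Write $F^\pm_{S_1}=\sum_{S_0\le S\le S_1}G_S$, where $G_{S_0}=F^\pm_{S_0}$ and otherwise $G_S=F_S^\pm-F_{S/2}^\pm$. Then $G_S$ is a bounded multiple of a function of type $(S,Y(S))$. It is supported within radial distance $O(1/S)$ of the graphs of $R+f$ and of the constant $R-A_0-1$. In the product of $G_S$ with $1_{I^\pm}*\eta_{Y_1}$ we substitute
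\[
\eta_{Y_1}=\eta_{Y(S)}+\sum_{Y(S)<Y\le Y_1}(\eta_Y-\eta_{Y/2}).
\]
Each term of the sum gives a piece supported in a bounded number of $(S,Y)$-boxes, with $Y\ge S$. As in \eqref{piece2} it contributes $O(\Lambda X^{1/2})$, and these pieces contribute $O(R^2X^{1/2})$ in total. For the first term put $Y=Y(S)$, and let $\Sigma$ be the neighbourhood of either graph. By \eqref{part}, \eqref{fold} and Lemmas \ref{var} and \ref{overlap}, its contribution is
\[
\ll S^2\|\omega_\Sigma\|_2\|M^*\|_2\ll\Lambda\big(XSB(S)\big)^{1/2}.
\]
If $S_1$ is at least a fixed positive power of $X$, summation over $S$ shows that the remaining part has error
\[
\ll X/S_1+\big(XS_1B(S_1)\big)^{1/2}.
\]
Taking $S_1\asymp X^{1/3}$, $(X/R)^{1/3}$ and $X^{\beta/(1+\beta)}$ in the three cases gives the upper bounds.

For the lower bound, let $Y$ be a large power of $2$ and let $S$ be the integer nearest to $Y^\beta$. Define $R$ by $X=SY$. Cut the annulus $R-1<r\le R$ into $X$ coordinate rectangles $Q$ with sides $1/S$ and $1/Y$, and let $n(Q)=\#\{\g:\g z_1\in Q\}$. By Theorem \ref{T1} and \eqref{sc}, $\sum_Qn(Q)\gg X$.

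Majorize $1_Q$ by a bounded multiple $\Phi_Q\ge0$ of a function of type $(S,Y)$ supported on $Q$ and its neighbours. Then $n(Q)\le|E(\Phi_Q)|+\int\Phi_Q|m|\,d\mu$. Here $\Lambda\ll1$, so \eqref{part}, Cauchy--Schwarz and \eqref{keya} give $\sum_Q|E(\Phi_Q)|^2\ll X$. Since $\mu(Q)\ll1$, Cauchy--Schwarz and \eqref{sb} give $\sum_Q(\int\Phi_Q|m|\,d\mu)^2\ll X$. Hence $\sum_Qn(Q)^2\ll X$, and so $\gg X$ of the rectangles are occupied. Select one lattice point in each of them.

Fix a small $\epsilon>0$. We construct $f=\sum_{k\geq1}h_k$ inductively, using at step $k$ a value $Y=Y_k$ much larger than the earlier ones. Suppose that $f_{k-1}=\sum_{l<k}h_l$ has supremum norm and H\"older constant at most $1$. At the selected points, $r-f_{k-1}(\theta)$ lies in $[R-2,R+1]$. So there is an $R_k$ in this interval such that
\[
|r-f_{k-1}(\theta)-R_k|\le\epsilon/S
\]
at $\gg\epsilon Y$ of them. On a column of rectangles $f_{k-1}$ varies by $O(1/S)$, so each column contains $O(1)$ of these points. We can therefore keep $\gg\epsilon Y$ of them whose angles are $1/Y$-separated.

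Let $h_k$ be a sum of tent functions of base $1/Y$ centred at these angles, with heights chosen so that the graph $r=R_k+f_{k-1}+h_k$ passes through all the kept points. Then
\[
h_k\ll\epsilon Y_k^{-\beta},\qquad h_k(\theta)-h_k(\theta')\ll\epsilon\min\big(Y_k^{-\beta},\,Y_k^{1-\beta}|\theta-\theta'|\big).
\]
The $Y_k$ are distinct powers of $2$. Hence all partial sums have supremum norm and H\"older constant $O(\epsilon)$, and the induction continues if $\epsilon$ is small enough.

We choose the $Y_k$ to grow so fast that $\sum_{l>k}|h_l|\le e^{-R_k}$. The points kept at step $k$ then lie between the graphs $r=R_k+f\pm2e^{-R_k}$. By \eqref{sa}, the integral of $|m|$ between these graphs is $O(1)$. So at one of the two radii $R_k\pm2e^{-R_k}$ the error has absolute value $\gg Y_k\asymp e^{R_k/(1+\beta)}$.\qed

\section{Proof of Theorem \ref{T4}}

Let $z=x+iy$ range over a small disc about $z_0$, and put $d_\g(z)=d(z,\g z_1)$. We discard the finitely many $\g$ with $d_\g(z_0)\le2$, which changes all counts by $O(1)$. Put
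\[
N(\tau,z)=\#\{\g:d_\g(z)\le\tau\},\qquad\bW(\tau,z)=\sum_{d_\g(z)\le\tau}\nabla d_\g(z).
\]
The unit vector $\nabla d_\g(z)$ points away from $\g z_1$. So the hypothesis and \eqref{weyl} with $n=1$ give $|\bW|\ll e^{\alpha\tau}$. We have $|\nabla d_\g|=1$ and $\Delta d_\g=\coth d_\g$, and $\sum_\g(\coth d_\g-1)$ is bounded. Hence, in the sense of distributions,
\[
\nabla N=-\partial_\tau\bW,\qquad\operatorname{div}\bW=N-\partial_\tau N+O(1).
\]
It follows that each first partial derivative of $F=e^{-\tau}N$ in $(\tau,x,y)$ is a finite sum of functions of size $O(e^{(\alpha-1)\tau})$ and of first derivatives of such functions.

Let $F_S=F*\eta_S^{\otimes3}$, for powers of two $S$ beyond a large constant $S_*$. The first derivatives of $F_S$ are then $O(Se^{(\alpha-1)\tau})$. Therefore
\[
F_{2S}-F_S=(F_{2S}-F_{2S}*\eta_S^{\otimes3})-(F_S-F_S*\eta_{2S}^{\otimes3})\ll e^{(\alpha-1)\tau}.
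\]
By Theorem \ref{T1} and \eqref{sc}, $F_{S_*}(\tau,z_0)\to\pi/V$ as $\tau\to\infty$. Integrating the bound for $\partial_\tau F_{S_*}$ gives $F_{S_*}(\tau,z_0)=\pi/V+O(e^{(\alpha-1)\tau})$. So for $S\asymp e^R$ and $|\tau-R|\le1$,
\[
F_S(\tau,z_0)=\pi/V+O(Re^{(\alpha-1)R}).
\]
By the triangle inequality, for a large constant $c$ the number $e^{-R}N(R,z_0)$ lies between the two values $(1+O(1/S))F_S(R\pm c/S,z_0)$. This proves the theorem.\qed

\begin{thebibliography}{99}
\bibitem{BR} J. Bernstein and A. Reznikov. Sobolev norms of automorphic functionals. \emph{Int. Math. Res. Not.}, (40):2155--2174, 2002.
\bibitem{Boca} F. P. Boca. Distribution of angles between geodesic rays associated with hyperbolic lattice points. \emph{Q. J. Math.}, 58:281--295, 2007.
\bibitem{BKS} J. Bourgain, A. Kontorovich, and P. Sarnak. Sector estimates for hyperbolic isometries. \emph{Geom. Funct. Anal.}, 20:1175--1200, 2010.
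\bibitem{Cham} F. Chamizo. Some applications of large sieve in Riemann surfaces. \emph{Acta Arith.}, 77:315--337, 1996.
\bibitem{CCLR} D. Chatzakos, G. Cherubini, S. Lester, and M. S. Risager. The hyperbolic circle problem over Heegner points. arXiv:2506.13883.
\bibitem{CD} D. Chatzakos and P. Dimakis. Square root cancellation in the hyperbolic lattice counting problem over cocompact groups. arXiv:2609.33829.
\bibitem{Cher} G. Cherubini. Almost periodic functions and hyperbolic counting. \emph{Int. J. Number Theory}, 14:2343--2368, 2018.
\bibitem{CR} E. Corso and D. Ravotti. Large hyperbolic circles. arXiv:2208.07771.
\bibitem{Er} A. Erd\'elyi, W. Magnus, F. Oberhettinger, and F. G. Tricomi. \emph{Higher transcendental functions}, Vol. I. McGraw-Hill, 1953.
\bibitem{Good} A. Good. \emph{Local analysis of Selberg's trace formula}. Lecture Notes in Mathematics 1040. Springer, 1983.
\bibitem{GN} A. Gorodnik and A. Nevo. Counting lattice points. \emph{J. Reine Angew. Math.}, 663:127--176, 2012.
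\bibitem{He} S. Helgason. \emph{Groups and geometric analysis}. Academic Press, 1984.
\bibitem{Iw} H. Iwaniec. \emph{Spectral methods of automorphic forms}. Second edition, American Mathematical Society, 2002.
\bibitem{Ja} V. Jarn\'{\i}k. \"Uber die Gitterpunkte auf konvexen Kurven. \emph{Math. Z.}, 24:500--518, 1926.
\bibitem{Kim} H. H. Kim. Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$, with Appendix 2 by H. H. Kim and P. Sarnak. \emph{J. Amer. Math. Soc.}, 16:139--183, 2003.
\bibitem{Ni} P. Nicholls. A lattice point problem in hyperbolic space. \emph{Michigan Math. J.}, 30:273--287, 1983.
\bibitem{PR} R. Phillips and Z. Rudnick. The circle problem in the hyperbolic plane. \emph{J. Funct. Anal.}, 121:78--116, 1994.
\bibitem{RT} M. S. Risager and J. L. Truelsen. Distribution of angles in hyperbolic lattices. arXiv:0803.1584.
\bibitem{Sch} W. M. Schmidt. A metrical theorem in geometry of numbers. \emph{Trans. Amer. Math. Soc.}, 95:516--529, 1960.
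\bibitem{Vo} M. Voskou. Square-root cancellation in three hyperbolic counting problems via maximal estimates. arXiv:2611.26738.
\end{thebibliography}

\end{document}
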